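\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Mat}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Outliers of non-Hermitian matrix models]{Outliers of Non-Hermitian Matrix Models and Analytic Continuation of the Bulk Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that a complex $N\times N$ matrix with density proportional to $\exp(-N\Tr W(M,M^*))$ has an eigenvalue outside its limiting spectrum. Bousseyroux and Potters conjectured that its exponential rate is obtained by continuing the logarithmic potential analytically from the inside of the spectrum. We prove this for every uniformly convex polynomial $W$. The continuation exists on the whole plane, the limiting eigenvalue distribution is its equilibrium measure, and the rates of several outliers add up. For potentials $W=w(M^*M)$, convex or not, we compute the rate outside the ring using multiplicative spherical integrals. The conjectured formula then always holds near the outer circle, but it fails further out for an open set of cubic polynomials $w$. The proofs adapt the successive conditioning of \cite{Hus}.
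\end{abstract}

\section{Introduction}

Given a self-adjoint polynomial $W$ in two non-commuting variables $X,X^*$, the non-Hermitian matrix model with potential $W$ is the following law on complex $N\times N$ matrices:
\begin{equation}\label{model}
d\Pp_N(M)=\frac1{Z_N}\exp\big(-N\Tr W(M,M^*)\big)\,dM .
\end{equation}
Quadratic potentials give the Ginibre and elliptic Ginibre ensembles. Their eigenvalues form a Coulomb gas, with density proportional to $\prod_{i<j}|z_i-z_j|^2\prod_ie^{-NV(z_i)}$ for an explicit $V$. The eigenvalue distribution then converges to the equilibrium measure $\mu$ of $V$. Up to a constant added to $V$, the potential
\[U_\mu(z)=2\int\log|z-\zeta|\,d\mu(\zeta)\]
coincides with $V$ on the support $S$ of $\mu$, and an eigenvalue appears near a point $z\notin S$ with probability roughly $\exp(-N(V(z)-U_\mu(z)))$.

For a general $W$ the eigenvalues are not a Coulomb gas, and no function $V$ is given in advance. Bousseyroux and Potters \cite{BP} conjectured that the last formula nevertheless survives if one defines $V$ as the analytic continuation of the restriction of $U_\mu$ to $S$. The bulk of the spectrum would then determine the probability of outliers.

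The known sharp results on non-Hermitian outliers concern other models. Xu and Zeng \cite{XZ} treat the real and complex Ginibre ensembles, and Byun, Lee and Oh \cite{BLO} the elliptic ones. Han \cite{Han} obtains the Ginibre rate for i.i.d.\ sub-Gaussian entries under comparison assumptions. On the Hermitian side, Guionnet, Husson and Reker \cite{GHR} handle self-adjoint polynomials in Gaussian matrices. Within the class \eqref{model}, the best understood non-Gaussian potentials are the bi-invariant ones, $W=w(X^*X)$. For those, $\mu$ is given by the single ring theorem \cite{FZ,HL,GKZ}, and stretched exponential bounds on outliers in the single ring model are proved in \cite{BG15}. To our knowledge the conjecture had not been established beyond Coulomb gases.

In this paper we prove the conjecture, on the whole plane, for all uniformly convex potentials. We also show that it cannot be extended to all potentials, by computing the rate for bi-invariant models.

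Our starting point is the method by which Husson \cite{Hus}, following \cite{GuiHus}, found the asymptotics of the multiplicative spherical integral
\[I_N(\bar\theta,A)=\int\prod_{i}\det\big([U^*AU]_i\big)^{N(\theta_i-\theta_{i+1})}dU ,\]
where $U$ is Haar unitary and $[\,\cdot\,]_i$ is the top left $i\times i$ block. Conditioning on the first column of $U$ splits off one scalar and leaves a Schur complement with the same limiting spectrum. After $k$ steps one gets a sum of $k$ one-dimensional terms. We run this recursion on $M$, taking an eigenvector as the first column, so that
\[M=\begin{pmatrix}z&y^*\\0&M'\end{pmatrix}.\]
The scalar is now the eigenvalue $z$, and $M'^*M'$ is exactly the Schur complement of the first entry of $M^*M$. In \cite{Hus} the cost of one step is the solution of an explicit variational problem. For a general $W$ we do not compute this cost. We prove instead that it is real-analytic in $z$, and that it equals $U_\mu$ on $S$ because eigenvalues do occur there. The same argument shows that the costs of $k$ steps add up.

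The results are stated in section \ref{def}, and the conditioning is carried out in section \ref{cond}. Section \ref{convex} deals with convex potentials. We set up a Langevin dynamics in subsection \ref{langevin}, estimate the Jacobian of the conditioning in subsection \ref{jac}, prove analyticity in subsection \ref{anal} and identify the limit in subsection \ref{ident}. Section \ref{biinv} deals with bi-invariant potentials, for which the theorem of \cite{Hus} applies directly. The rate is computed in subsection \ref{birate} and the counterexample is built in subsection \ref{counter}.

\subsection{Notations}
We view $\Mat_N=\Mat_N(\C)$ as a real Euclidean space with $\langle A,B\rangle=\re\Tr A^*B$ and norm $|\cdot|$. The operator norm is $\|\cdot\|$, the spectral radius of $M$ is $\rho(M)$, and its empirical eigenvalue distribution is $\mu_M$. The open disc of center $z$ and radius $\epsilon$ is $B(z,\epsilon)$. We write $H(M)=\Tr W(M,M^*)$ and $b=\nabla H$. Thus $b(M)$ is a polynomial in $M,M^*$ whose coefficients do not depend on $N$. The letter $C$ stands for constants independent of $N$.

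For a compactly supported probability measure $\nu$ on $\R^+$, we let $r(\nu)$ be the right end of its support and, as in \cite{Hus},
\[G_\nu(t)=\int\frac{d\nu(y)}{t-y},\qquad T_\nu(t)=tG_\nu(t)-1,\qquad \tilde S_\nu(\theta)=\frac{\theta}{\theta+1}T_\nu^{-1}(\theta).\]
At $t=r(\nu)$ the first two functions are defined as limits from the right.

\section{Definitions and statement of the results}\label{def}

\begin{defi}
The one-eigenvalue rate function of the model \eqref{model} is
\[\Psi(z)=-\lim_{\epsilon\to0}\lim_{N\to\infty}\frac1N\log\Pp_N\big(\Spec M\cap B(z,\epsilon)\neq\emptyset\big),\]
when the limits exist. The correlation function $p_{N,k}$ is the density on $\C^k$ of the expected number of ordered $k$-tuples of eigenvalues with distinct indices.
\end{defi}

The following statement is proposed in \cite[Section 3.2]{BP} for generic $W$, together with its specialization to radial measures $\mu$.

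\begin{conj}[Bousseyroux--Potters]\label{BPconj}
Assume that $\mu_M$ converges to a measure $\mu$ with compact connected support $S$, and that $U_\mu|_S$ has an analytic continuation $V_{\rm bulk}$ as a function of $z$ and $\bar z$. Then $\Psi=V_{\rm bulk}-U_\mu$ at the points outside $S$ where the continuation is defined.
\end{conj}

We call $W$ \emph{uniformly convex} if there is $c>0$ such that $H(M)-\frac c2|M|^2$ is convex on $\Mat_N$ for every $N$. An example, which is neither Gaussian nor bi-invariant, is
\[W=X^*X-\tfrac\kappa2(X^2+X^{*2})+g(X^*X)^2+g'(X+X^*)^4,\qquad -1<\kappa<1,\quad g,g'>0 .\]
Our main result is the following.

\begin{theo}\label{main}
Let $W$ be uniformly convex. There exist a probability measure $\mu$ with compact support $S$ and a real-analytic function $V:\C\to\R$ with the following properties.
\begin{enumerate}
\item The measure $\mu_M$ converges weakly to $\mu$ in probability.
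\item The function $V-\frac c2|z|^2$ is convex, $U_\mu$ is continuous, $V\geq U_\mu$ on $\C$ and $V=U_\mu$ on $S$. Moreover
\[d\mu=\frac{\Delta V}{4\pi}\,\mathbf 1_S\,d^2z .\]
\item For every $k\geq1$, uniformly on compact subsets of $\C^k$,
\[p_{N,k}(z_1,\dots,z_k)=\prod_{i<j}|z_i-z_j|^2\,\exp\Big(-N\sum_{i=1}^k(V-U_\mu)(z_i)+o(N)\Big).\]
\end{enumerate}
\end{theo}

The second point says that $\mu$ is the equilibrium measure of the external field $V$. It also shows that $S$ has positive area near each of its points, so that $V$ is the only real-analytic continuation of $U_\mu|_S$. Neither the existence of the continuation nor the connectedness of $S$ is assumed.

\begin{cor}\label{coro}
Let $W$ be uniformly convex. Then $\Psi=V-U_\mu$ on $\C$, so Conjecture \ref{BPconj} holds. For disjoint non-empty open sets $O_1,\dots,O_k$,
\begin{equation}\label{joint}
\lim_{N\to\infty}\frac1N\log\Pp_N\big(\Spec M\text{ meets every }O_i\big)=-\sum_{i=1}^k\inf_{O_i}\Psi .
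\end{equation}
If $r_*=\max\{|z|:\Psi(z)=0\}$ and $O\subset(r_*,\infty)$ is open and non-empty, then
\[\lim_{N\to\infty}\frac1N\log\Pp_N(\rho(M)\in O)=-\inf\{\Psi(z):|z|\in O\}.\]
\end{cor}

Now let $W=w(X^*X)$, where $w$ is any non-constant real polynomial with positive leading coefficient. The eigenvalue distribution of $M^*M$ converges to the equilibrium measure $\nu$ of $w$ on $\R^+$. This measure is characterized by the existence of a constant $\ell$ such that
\[\mathcal I(\lambda)=w(\lambda)-2\int\log|\lambda-y|\,d\nu(y)-\ell\]
is non-negative on $\R^+$ and vanishes on the support of $\nu$ \cite{ST}. The function $\mathcal I$ is continuous and tends to $+\infty$. By \cite{GKZ,HL}, $\mu_M$ converges to the radial measure $\mu$ given by
\begin{equation}\label{HLform}
\mu\big(|z|^2\leq\tilde S_\nu(\theta)\big)=1+\theta,\qquad -1<\theta\leq0 .
\end{equation}
Its support is a ring or a disc with outer radius $\sqrt m$, where $m=\int y\,d\nu(y)$. We put $x_1=r(\nu)-1/G_\nu(r(\nu))$. For $x>m$ and $\lambda\geq r(\nu)$ we define
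\[K(x,\lambda)=\sup_{t\geq\lambda}\int\log\frac{t-y}{t-x}\,d\nu(y)\quad\text{if }x<\lambda,\qquad K(x,\lambda)=+\infty\quad\text{otherwise}.\]

\begin{theo}\label{bi}
Let $W=w(X^*X)$ and $|z|^2>m$. Then
\[\Psi(z)=\min_{\lambda\geq r(\nu)}\big[\mathcal I(\lambda)+K(|z|^2,\lambda)\big].\]
The continuation $V_{\rm bulk}$ exists for $m<|z|^2<x_1$, where $V_{\rm bulk}-U_\mu=K(|z|^2,r(\nu))$. There is $\epsilon>0$ such that the formula of Conjecture \ref{BPconj} holds for $m<|z|^2<m+\epsilon$.
\end{theo}

The conjecture thus keeps only the term $\lambda=r(\nu)$ in this range. The other terms correspond to first pulling a singular value of $M$ out to $\sqrt\lambda$, which can be cheaper.

\begin{theo}\label{false}
For every $x\in(1,2)$ there is a non-empty open set of cubic polynomials $w$ for which $S$ is a disc, $m<x<x_1$, and
\[\Psi(z)<V_{\rm bulk}(z)-U_\mu(z)\qquad\text{when }|z|^2=x .\]
\end{theo}

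\section{Conditioning on successive columns}\label{cond}

For $0\leq k\leq N$, let $\Y_k$ be the space of matrices whose first $k$ columns vanish on and below the diagonal. For $z\in\C^k$ let $D_z={\rm diag}(z_1,\dots,z_k,0,\dots,0)$ and
\[Z_N(z)=\int_{\Y_k}e^{-NH(D_z+Y)}dY .\]
We denote by $\Pp_z$ the law of $M=D_z+Y$ when $Y$ has density $e^{-NH(D_z+Y)}/Z_N(z)$, and by $M'$ the bottom right block of $M$ of size $N-k$. When $k=0$ we have $\Pp_z=\Pp_N$ and $M'=M$. The cost of the first $k$ steps is
\[V_{N,k}(z)=-\frac1N\log\Big(\frac{Z_N(z)}{Z_N}\prod_{j=1}^k\frac{\pi^{N-j}}{(N-j)!}\Big).\]
The next identity is an iteration of the classical incomplete Schur decomposition (see \cite{EKS,Fyo}).

\begin{lemma}\label{schur}
For $1\leq k\leq N$,
\[p_{N,k}(z)=\prod_{i<j}|z_i-z_j|^2\;e^{-NV_{N,k}(z)}\;\E_z\prod_{i=1}^k|\det(z_i-M')|^2 .\]
\end{lemma}

\begin{proof}
Let $F(\zeta,M)\geq0$ be invariant under unitary conjugation of $M$. The incomplete Schur decomposition states that $\int\sum_{\zeta\in\Spec M}F(\zeta,M)\,dM$ equals
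\[\frac{\pi^{N-1}}{(N-1)!}\int F\Big(\zeta,\begin{pmatrix}\zeta&y^*\\0&M_1\end{pmatrix}\Big)|\det(\zeta-M_1)|^2\,d^2\zeta\,dy\,dM_1 .\]
Indeed, moving the eigenvector from $(1,0)$ to $(1,\xi)$ creates, to first order, the block $(\zeta-M_1)\xi$ below $\zeta$, and the constant is the volume of the projective space. Once $y$ is integrated out, the integrand is invariant under unitary conjugation of $M_1$, so we can apply the formula again. After $k$ steps, the Jacobian produced by step $i$ has become $|\det(z_i-M')|^2\prod_{j>i}|z_i-z_j|^2$.
\end{proof}

\section{Proof in the convex case}\label{convex}

Throughout this section $W$ is uniformly convex, $k\geq0$ and $R>1$ are fixed, and $N$ is large. All estimates are uniform over $z\in\C^k$ with $|z|\leq R$. We will use repeatedly that
\begin{equation}\label{mono}
\langle b(A)-b(A'),A-A'\rangle\geq c|A-A'|^2,
\end{equation}
and that
\begin{equation}\label{prod}
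|A_0E_1A_1\cdots E_jA_j|\leq\prod_i\|A_i\|\prod_i|E_i|\qquad(j\geq1).
\end{equation}
By \eqref{prod}, on a ball of the operator norm, $b$ and its derivatives are Lipschitz for $|\cdot|$, with constants independent of $N$.

\subsection{Concentration and Langevin dynamics}\label{langevin}

The Bakry--\'Emery criterion and Herbst's argument \cite{AGZ} give, for every function $F$ that is $\Lambda$-Lipschitz for $|\cdot|$,
\begin{equation}\label{herbst}
\log\E_ze^{F}\leq\E_zF+\frac{\Lambda^2}{2cN}.
\end{equation}

\begin{lemma}\label{norm}
There is $L=L(k,R)$ such that $\Pp_z(\|M\|>L+t)\leq e^{-cNt^2/2}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Write $M=D_z+Y$. Integration by parts gives $\E_z\langle b(M),Y\rangle=\dim_\R\Y_k/N\leq2N$. Since $|b(D_z)|\leq C\sqrt N$, inequality \eqref{mono} yields $c\,\E_z|Y|^2\leq2N+C\sqrt N\,\E_z|Y|$, hence $\E_z|Y|^2\leq CN$.

The law of $Y$ is invariant under conjugation by $U(1)^k\times U(N-k)$. Therefore $\E_zY$ is a multiple of $0_k\oplus I_{N-k}$, and the preceding bound gives $\|\E_zY\|\leq C$.

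Next, $\|Y-\E_zY\|\leq2\max\re u^*(Y-\E_zY)v$, where $u,v$ range over a $1/4$-net of the unit sphere with at most $9^{2N}$ points. By \eqref{herbst} the expectation of this maximum is bounded. Thus $\E_z\|M\|\leq C$, and we apply \eqref{herbst} to multiples of $\|M\|$.
\end{proof}

We enlarge $L$ so that the lemma also holds for $k=0$. Let $\Pi$ be the orthogonal projection on $\Y_k$ and $\Gamma$ a standard Brownian motion in $\Mat_N$. The measure $\Pp_z$ is invariant for the diffusion on $D_z+\Y_k$ given by
\begin{equation}\label{sde}
dM_t=-\Pi b(M_t)\,dt+\sqrt{2/N}\,\Pi\,d\Gamma_t .
\end{equation}
By \eqref{mono} the solutions do not explode, and two solutions in $D_z+\Y_k$ driven by the same $\Gamma$ satisfy
\begin{equation}\label{contr}
|M_t-\tilde M_t|\leq e^{-ct}|M_0-\tilde M_0| .
\end{equation}
From now on $(M_t)$ is the stationary solution, and
\[\Omega=\Big\{\sup_{t\leq N}\|M_t\|\leq L+2\Big\}.\]
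The probability of $\Omega$ tends to $1$. Indeed, by Lemma \ref{norm}, $\|M_t\|\leq L+1$ at all multiples of $N^{-3}$ in $[0,N]$, outside an event of probability $(N^4+1)e^{-cN/2}$. In each of the $N^4$ intermediate intervals, as long as $\|M_t\|\leq L+2$, the drift moves $M_t$ by at most $CN^{-5/2}$. The noise moves it by more than $1/2$ with probability at most $e^{-N}$.

The use of \eqref{sde} to prove convergence of convex matrix models goes back to Guionnet and Shlyakhtenko \cite{GS}; see also \cite{Jek}. We need a version that covers the conditioned laws.

\begin{lemma}\label{moments}
There is an element $\mathbf x$ of a tracial von Neumann algebra $(\mathcal A,\tau)$, independent of $k$ and $z$, such that for every polynomial $P$,
\[\frac1N\Tr P(M,M^*)\to\tau\big(P(\mathbf x,\mathbf x^*)\big)\]
in $\Pp_z$-probability, uniformly in $z$.
\end{lemma}

\begin{proof}
Let $q$ be the nearest point projection on the convex set $\mathcal B=\{\|A\|\leq L+2\}$. It is $1$-Lipschitz, and $q(A)=Af(A^*A)$ with $f(s)=\min(1,(L+2)/\sqrt s)$. For a small step $\delta$, define $\hat M_0=0$ and
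\[\hat M_{j+1}=q\Big(\hat M_j-\delta b(\hat M_j)+\sqrt{2/N}\,(\Gamma_{(j+1)\delta}-\Gamma_{j\delta})\Big).\]
On $\mathcal B$ the map $b$ is Lipschitz and satisfies \eqref{mono}, so $A\mapsto A-\delta b(A)$ is $(1-c\delta/2)$-Lipschitz there.

On $\Omega$, the sequence $M_{j\delta}$ satisfies the same recursion up to two errors inside $q$. The first comes from freezing the drift during one step, and its mean norm on $\Omega$ is at most $C\delta^{3/2}\sqrt N$. The second comes from dropping $\Pi$. It involves only $k$ columns, so its mean norm on $\Omega$ is at most $C$. Summing the errors, we get for $j\delta\leq N$
\[N^{-1/2}\,\E\big[\mathbf 1_\Omega|M_{j\delta}-\hat M_j|\big]\leq(L+2)e^{-cj\delta/2}+C\sqrt\delta+\frac{C}{\delta\sqrt N}.\]

For fixed $j$ and $\delta$, the matrix $\hat M_j$ is built from $j$ independent Ginibre matrices, whose norms are bounded with probability tending to $1$. Approximating $f$ uniformly by polynomials and applying Voiculescu's theorem \cite{Voi}, we see that the normalized traces of polynomials in $\hat M_j,\hat M_j^*$ converge in probability to constants. These constants do not involve $z$, and the same scheme serves for $k=0$. We take $\delta$ small and then $j\delta$ large, and conclude by Cauchy's criterion. The limit is a tracial state with exponentially bounded moments, and $\mathbf x$ is given by the GNS construction.
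\end{proof}

\subsection{The Jacobian}\label{jac}

For $\zeta\in\C$ and $\eta\geq0$, set
\[F_\eta(\zeta)=\frac1N\log\det\big((M'-\zeta)^*(M'-\zeta)+\eta\big).\]
We first control the small singular values by an integration by parts, in the spirit of the regularity estimates under finite free Fisher information of \cite{BM}.

\begin{lemma}\label{wegner}
For all $\zeta\in\C$ and $\eta>0$, we have $0\leq\E_z[F_\eta(\zeta)-F_0(\zeta)]\leq C\eta^{1/3}$.
\end{lemma}

\begin{proof}
Let $A=M'-\zeta$ and $G=(A^*A+\eta)^{-1}$, and consider the vector field $A\mapsto AG$. The complex linear part of its differential is $E\mapsto\eta(AA^*+\eta)^{-1}EG$. The antilinear part has zero real trace. Hence the divergence of this field is $2\eta(\Tr G)^2$. Moreover $|AG|^2\leq\Tr G$. Integrating by parts in the entries of $M'$, we obtain
\[2\eta\,\E_z(\Tr G)^2\leq N\,\E_z\big[|b(M)|\,|AG|\big]\leq CN^{3/2}(\E_z\Tr G)^{1/2},\]
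where the last step uses Lemma \ref{norm}. So $g=N^{-1}\E_z\Tr G$ satisfies $\eta g^2\leq C\sqrt g$, that is $g\leq C\eta^{-2/3}$. Since $\partial_\eta F_\eta=N^{-1}\Tr G$, it remains to integrate in $\eta$.
\end{proof}

Let $U^\eta(\zeta)=\tau(\log(|\mathbf x-\zeta|^2+\eta))$. By Brown's theorem \cite{Bro}, there is a compactly supported probability measure $\mu$ such that $U^\eta$ decreases to $U_\mu$ at every point as $\eta\to0$.

\begin{lemma}\label{det}
The function $U_\mu$ is continuous, and $\mu_M\to\mu$ in $\Pp_N$-probability. Uniformly in $z$,
\[\frac1N\log\E_z\prod_{i=1}^k|\det(z_i-M')|^2\to\sum_{i=1}^kU_\mu(z_i).\]
\end{lemma}

\begin{proof}
The matrices $M$ and $0_k\oplus M'$ differ by a matrix of rank at most $k$. By Lemmas \ref{norm} and \ref{moments} and polynomial approximation, $F_\eta(\zeta)\to U^\eta(\zeta)$ in $L^1(\Pp_z)$ for each $\eta>0$, uniformly for bounded $\zeta$. Lemma \ref{wegner} then gives $0\leq U^\eta-U^{\eta'}\leq C\eta^{1/3}$ for $0<\eta'<\eta$. Thus $U^\eta\to U_\mu$ uniformly, and $U_\mu$ is continuous. A second use of Lemma \ref{wegner} shows that
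\begin{equation}\label{L1}
\E_z|F_0(\zeta)-U_\mu(\zeta)|\to0\qquad\text{uniformly for bounded }\zeta .
\end{equation}
For $k=0$ we have $F_0=U_{\mu_M}$, and $\int\phi\,d\mu_M=\frac1{4\pi}\int\Delta\phi\;U_{\mu_M}d^2\zeta$ for smooth compactly supported $\phi$. Hence \eqref{L1} implies $\mu_M\to\mu$.

In the last assertion, the lower bound follows from \eqref{L1} and Jensen's inequality. For the upper bound, $s\mapsto\log(s^2+\eta)$ is $\eta^{-1/2}$-Lipschitz. By the Hoffman--Wielandt inequality for singular values, $N\sum_iF_\eta(z_i)$ is a $k\sqrt{N/\eta}$-Lipschitz function of $M$. So \eqref{herbst} gives
\[\frac1N\log\E_z\prod_{i=1}^k|\det(z_i-M')|^2\leq\sum_{i=1}^k\E_zF_\eta(z_i)+\frac{k^2}{2c\eta N}.\]
We let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Analyticity of the cost}\label{anal}

This is the central step. Changing $z$ perturbs the matrix by a bounded amount in the norm $|\cdot|$, and \eqref{sde} is contracting in that very norm. We can therefore make the perturbation complex, in a ball whose radius does not depend on $N$.

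\begin{lemma}\label{analytic}
Let $k\geq1$. The functions $V_{N,k}$ are Lipschitz on bounded sets, uniformly in $N$. Any locally uniform limit of a subsequence of them is real-analytic on $\C^k$.
\end{lemma}

\begin{proof}
We identify $\C^k$ with $\R^{2k}$. The derivative of $V_{N,k}$ in a unit direction $u\in\R^{2k}$ is
\begin{equation}\label{grad}
\partial_uV_{N,k}(z)=\E_z\langle b(M),D_u\rangle .
\end{equation}
As $|\langle b(M),D_u\rangle|\leq\sqrt k\,\|b(M)\|$, Lemma \ref{norm} gives the Lipschitz bound.

Fix $z$ with $|z|\leq R-1$. Let $\mathcal E=\Mat_N\otimes_\R\C$ be the complexification of the real Euclidean space $\Mat_N$, with its Hermitian product $(\cdot,\cdot)$ and norm $|\cdot|$. The real polynomial maps $b$, $\Pi$, $\langle\cdot,D_u\rangle$ and $h\mapsto D_h$ have holomorphic extensions, to $\mathcal E$ for the first three and to $\C^{2k}$ for the last. We keep the same names for them.

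Let $M\in\Mat_N$ with $\|M\|\leq L+2$, and $E\in\mathcal E$ with $|E|\leq1$. By \eqref{prod},
\begin{equation}\label{taylor}
b(M+E)-b(M)=H''(M)E+Q,\qquad|H''(M)E|\leq C_0|E|,\qquad|Q|\leq C_0|E|^2,
\end{equation}
where $C_0$ does not depend on $N$. The Hessian $H''(M)$ is real symmetric and bounded below by $c$. Hence $(E,H''(M)E)\geq c|E|^2$ also for complex $E$.

On the event $\Omega$ and for $h\in\C^{2k}$, consider the following ordinary differential equation in the complexification of $\Y_k$:
\[\dot Y_t=-\Pi\big[b(M_t+D_h+Y_t)-b(M_t)\big],\qquad Y_0=0,\quad t\leq N .\]
As long as $|h|+|Y_t|\leq1$, \eqref{taylor} gives
\[\frac12\frac d{dt}|Y_t|^2\leq-c|Y_t|^2+C_0|h|\,|Y_t|+C_0(|h|+|Y_t|)^2|Y_t| .\]
Choose $r_0\leq1/2$ with $16C_0r_0\leq c$, and then $h_0\leq r_0$ with $4C_0h_0\leq cr_0$. If $|h|\leq h_0$ and $|Y_t|=r_0$, the right-hand side is at most $-cr_0^2/2$. So for $|h|<h_0$ the solution exists up to time $N$, stays in the ball of radius $r_0$, and is holomorphic in $h$. Set $M_t^h=M_t+D_h+Y_t$. By \eqref{taylor}, the function
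\[g_{N,u}(h)=\E\big[\mathbf 1_\Omega\,\langle b(M^h_{t}),D_u\rangle\big],\qquad t=N,\]
is holomorphic on the ball $|h|<h_0$ of $\C^{2k}$ and is bounded uniformly in $N$.

Now let $h$ be real. Then $M^h_t$ solves \eqref{sde} on $D_{z+h}+\Y_k$. Let $\tilde M_t$ be a stationary solution on that space, driven by the same $\Gamma$. By \eqref{contr}, at time $t=N$ we have $\E[\mathbf 1_\Omega|M^h_t-\tilde M_t|]\leq C\sqrt Ne^{-cN}$. The event $\Omega\cap\{\|\tilde M_t\|\leq L+2\}$ has probability tending to $1$, and on it both matrices lie in a ball where $b$ is Lipschitz. Its complement contributes $o(1)$, because $\langle b(\tilde M_t),D_u\rangle$ is bounded in $L^2$ and $\mathbf 1_\Omega\langle b(M^h_t),D_u\rangle$ is bounded. With \eqref{grad} we obtain
\[\partial_uV_{N,k}(z+h)=g_{N,u}(h)+o(1)\qquad\text{for real }h\text{ with }|h|<h_0 .\]
By Montel's theorem, along a further subsequence, the $g_{N,u}$ converge to holomorphic functions for all $u$ in a basis. Integrating along segments, we see that the limit of $V_{N,k}$ is real-analytic near $z$. Since $R$ is arbitrary, the lemma follows.
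\end{proof}

\subsection{Identification of the limit}\label{ident}

\begin{proof}[Proof of Theorem \ref{main}]
The first point is part of Lemma \ref{det}. Write $\Psi_{N,k}(z)=V_{N,k}(z)-\sum_iU_\mu(z_i)$. These functions are locally equicontinuous, and Lemmas \ref{schur} and \ref{det} give
\begin{equation}\label{pk}
p_{N,k}(z)=\prod_{i<j}|z_i-z_j|^2\,e^{-N\Psi_{N,k}(z)+o(N)}
\end{equation}
locally uniformly. The integral of $p_{N,k}$ over any ball is at most $N^k$. Hence $\liminf_N\Psi_{N,k}(z)\geq0$ for every $z$. If $z\in S^k$, then with probability tending to $1$ every fixed disc around each $z_i$ contains at least $k$ eigenvalues. The integral of $p_{N,k}$ over a ball around $z$ is then at least $1/2$ for large $N$, so $\limsup_N\Psi_{N,k}(z)\leq0$.

It follows that $(V_{N,k})_N$ is locally bounded, and thus relatively compact for locally uniform convergence. Each of its limit points $V_k$ is real-analytic by Lemma \ref{analytic}, and satisfies
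\begin{equation}\label{frost}
V_k(z)\geq\sum_iU_\mu(z_i)\quad\text{on }\C^k,\qquad\text{with equality on }S^k .
\end{equation}

Take a limit point $V=V_1$, a point $\zeta\in S$ and $s\leq1$. By Jensen's formula and \eqref{frost},
\begin{align*}
2\int_0^s\mu(B(\zeta,t))\frac{dt}t&=\frac1{2\pi}\int_0^{2\pi}U_\mu(\zeta+se^{i\phi})\,d\phi-U_\mu(\zeta)\\
&\leq\frac1{2\pi}\int_0^{2\pi}V(\zeta+se^{i\phi})\,d\phi-V(\zeta)\leq Cs^2 .
\end{align*}
Hence $\mu(B(\zeta,s/2))\leq Cs^2$. So $\mu$ has a bounded density and $S$ has positive area.

A real-analytic function on $\C^k$ that vanishes on a set of positive measure is zero. Therefore the limit point $V$ is unique. Likewise, any $V_k$ equals $\sum_iV(z_i)$, since the two agree on $S^k$. Together with \eqref{pk} this proves the third point.

As $H(D_z+Y)-\frac c2|z|^2$ is jointly convex in $(z,Y)$, Pr\'ekopa's theorem \cite{Pre} shows that $V_{N,1}-\frac c2|z|^2$ is convex, and so is its limit. Finally $\Delta U_\mu=4\pi\mu$ is bounded, so $V-U_\mu\in W^{2,2}_{\rm loc}$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Applying this twice gives $\Delta(V-U_\mu)=0$ almost everywhere on $S$, which is the formula for the density.
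\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Write $\Psi=V-U_\mu$, a continuous function that tends to $+\infty$. The number of $k$-tuples of eigenvalues in $\prod_iO_i$ lies between $1$ and $N^k$ on the event in \eqref{joint}, and is zero otherwise. So the probability of this event is within a factor $N^k$ of $\int_{\prod O_i}p_{N,k}$. This proves \eqref{joint} for bounded sets, and Lemma \ref{norm} removes the boundedness. Taking for $O_1$ a small disc shows that $\Psi$ is the one-eigenvalue rate function.

For the spectral radius, the upper bound is \eqref{joint} with $k=1$. For the lower bound, let $|z|\in O$, and take $\epsilon$ with $[|z|-2\epsilon,|z|+2\epsilon]\subset O$. Put $O_1=B(z,\epsilon)$ and $O_2=\{|\zeta|>|z|+2\epsilon\}$. If the spectrum meets $O_1$ but not $O_2$, then $\rho(M)\in O$. Since $\inf_{O_2}\Psi>0$, formula \eqref{joint} shows that meeting both sets is exponentially less likely than meeting $O_1$. The lower bound follows.
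\end{proof}

\section{The case of bi-invariant potentials}\label{biinv}

In this section $W=w(X^*X)$ and $A=M^*M$. The matrix $A$ is unitarily invariant, and its eigenvalues $a_1,\dots,a_N$ have density proportional to $\prod_{i<j}(a_i-a_j)^2\prod_ie^{-Nw(a_i)}$ on $(\R^+)^N$. We use two standard facts about this gas (see \cite[Section 2.6]{AGZ} and \cite[Section 3]{BoG}).
\begin{itemize}
\item[(F1)] For every weak neighborhood of $\nu$, the probability that $\mu_A$ is outside it is at most $e^{-\alpha N^2}$ for some $\alpha>0$ and large $N$.
\item[(F2)] For $E\subset\R^+$, the quantity $\frac1N\log\Pp_N(\Spec A\cap E\neq\emptyset)$ has upper limit at most $-\inf_E\mathcal I$ if $E$ is closed, and lower limit at least $-\inf_E\mathcal I$ if $E$ is open.
\end{itemize}

\subsection{The rate function}\label{birate}

The first lemma identifies the moduli of the eigenvalues with the scalars split off by the recursion of \cite{Hus}. It is Kostlan's identity \cite{Kos} in the Gaussian case, and the general computation is essentially that of \cite{DS,KK}.

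\begin{lemma}\label{kostlan}
The squared moduli of the eigenvalues of $M$ have, up to ordering, the law of the numbers $d_j=\det[A]_j/\det[A]_{j-1}$, $1\leq j\leq N$. Consequently
\[\Pp_N(A_{11}\geq x)\leq\Pp_N(\rho(M)^2\geq x)\leq N\,\Pp_N(A_{11}\geq x).\]
\end{lemma}

\begin{proof}
By Lemma \ref{schur} with $k=N$, the eigenvalues have density proportional to $Z_N(z)\prod_{i<j}|z_i-z_j|^2$. In particular $Z_N(z)$ is symmetric. Multiplying by diagonal unitary matrices shows that $Z_N(z)=f(|z_1|^2,\dots,|z_N|^2)$ for some $f$. After integrating the phases, the squared moduli have density proportional to $f(x)\sum_{\sigma}\prod_jx_{\sigma(j)}^{N-j}$, the sum running over all permutations.

On the other hand, the $d_j$ are the squared diagonal entries of the triangular factor in the $QR$ decomposition of $M$. The Jacobian of this decomposition gives them a density proportional to $f(x)\prod_jx_j^{N-j}$. The two laws agree after symmetrization. Finally $d_1=A_{11}$ and $d_j\leq A_{jj}$, and all the $A_{jj}$ have the same law.
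\end{proof}

We next describe $K$. The function $\chi(t)=t-1/G_\nu(t)$ satisfies $\chi=\tilde S_\nu\circ T_\nu$. By the Cauchy--Schwarz inequality, $\chi'=1+G_\nu'/G_\nu^2<0$ outside $[0,r(\nu)]$, and $\chi$ decreases from $x_1$ to $m$ on $(r(\nu),\infty)$. Let $t(x)>r(\nu)$ solve $\chi(t)=x$ when $m<x<x_1$, and let $t(x)=r(\nu)$ when $x\geq x_1$. The derivative in $t$ of the integral defining $K$ is $G_\nu(t)-1/(t-x)$, which has the sign of $\chi(t)-x$. Hence, for $m<x<\lambda$,
\begin{equation}\label{Kform}
K(x,\lambda)=\int\log\frac{t-y}{t-x}\,d\nu(y)\qquad\text{at }t=\max(\lambda,t(x)).
\end{equation}
It follows that $K$ is continuous with values in $(0,+\infty]$, non-increasing in $\lambda$, and strictly increasing in $x$ where it is finite. Therefore
\[\Phi(x)=\min_{\lambda\geq r(\nu)}[\mathcal I(\lambda)+K(x,\lambda)]\]
is finite, continuous and strictly increasing on $(m,\infty)$.

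\begin{lemma}\label{quenched}
Let $A_N\geq0$ be deterministic, with $\mu_{A_N}\to\nu$ and $\|A_N\|\to\lambda<\infty$. Let $e$ be uniform on the unit sphere of $\C^N$. Then for $x>m$,
\[\lim_{N\to\infty}\frac1N\log\Pp(e^*A_Ne\geq x)=-K(x,\lambda).\]
\end{lemma}

\begin{proof}
The statement is unchanged if $A_N$, $\nu$, $\lambda$ and $x$ are all translated by $1$. So we may assume $A_N\geq1$. The case $k=1$, $\beta=2$ of \cite[Theorem 2.1]{Hus} states that, for $\theta>0$,
\[\frac1N\log I_N(\theta,A_N)=\frac1N\log\E(e^*A_Ne)^{N\theta}\to J(\theta),\]
where
\[J(\theta)=(\theta+1)\log\gamma-\log\theta-\int\log(t-y)\,d\nu(y).\]
Here $t=\lambda$ if $\theta\geq T_\nu(\lambda)$, $t=T_\nu^{-1}(\theta)$ otherwise, and $\gamma=\theta t/(\theta+1)$. One has $J'=\log\gamma$, and $\gamma$ increases continuously from $m$ to $\lambda$.

Let $m<x<\lambda$. By the G\"artner--Ellis argument, the rate of the upper tail at $x$ is $\theta\log x-J(\theta)$, where $\theta$ is chosen so that $\gamma=x$. For this $\theta$ we have $t=\max(\lambda,t(x))$ and $t-x=x/\theta$, so the rate is \eqref{Kform}. The case $x\geq\lambda$ follows by monotonicity, since $K(x',\lambda)\to\infty$ as $x'\uparrow\lambda$.
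\end{proof}

\begin{proof}[Proof of Theorem \ref{bi}]
We first show that for $x>m$,
\begin{equation}\label{tail}
\lim_{N\to\infty}\frac1N\log\Pp_N(A_{11}\geq x)=-\Phi(x).
\end{equation}
Given the spectrum of $A$, the entry $A_{11}$ has the law of $e^*Ae$. By (F2), we may discard the event $\|A\|>L$ for a large constant $L$. By (F1), we may assume that $\mu_A$ is as close to $\nu$ as we wish, which also forces $\|A\|$ to be at least nearly $r(\nu)$.

Fix $\eta>0$. Lemma \ref{quenched} holds for all sequences. Hence, for $\mu_A$ close to $\nu$ and $\|A\|$ close to a given $\lambda\in[r(\nu),L]$, the conditional probability is at most $\exp(-N(\min(K(x,\lambda),1/\eta)-\eta))$ for large $N$. Covering $[r(\nu),L]$ by finitely many small intervals and using (F2), we get the upper bound in \eqref{tail}.

For the lower bound, let $\lambda$ attain the minimum in $\Phi(x)$. By (F2), $A$ has an eigenvalue in $(\lambda,\lambda+1)$ with probability at least $e^{-N\mathcal I(\lambda)-o(N)}$. On this event $\|A\|\geq\lambda$. As $K$ is non-increasing in its second argument, the conditional probability is then at least $e^{-N(K(x,\lambda)+\eta)}$. This proves \eqref{tail}.

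By Lemma \ref{kostlan}, \eqref{tail} also holds with $\rho(M)^2$ in place of $A_{11}$. Let $|z|-\epsilon>\sqrt m$. An eigenvalue in $B(z,\epsilon)$ forces $\rho(M)\geq|z|-\epsilon$. Conversely, let $s\in(|z|-\epsilon,|z|)$. Since $\Phi$ is strictly increasing, $\Pp_N(s\leq\rho(M)<|z|)=e^{-N\Phi(s^2)+o(N)}$. By invariance under $M\mapsto e^{i\phi}M$, on a fixed fraction of this event there is an eigenvalue in $B(z,\epsilon)$. So the rate for $B(z,\epsilon)$ is $\Phi((|z|-\epsilon)^2)$, and $\Psi(z)=\Phi(|z|^2)$.

We turn to $V_{\rm bulk}$. The function $\tilde S_\nu$ is analytic on $(-1,T_\nu(r(\nu)))$ and has a positive derivative there. For $\theta\neq0$ this follows from $\chi'<0$ and $T_\nu'<0$. At $\theta=0$ it follows from the expansions of $\chi$ and $T_\nu$ at infinity, which give $\tilde S_\nu'(0)={\rm Var}(\nu)/m$.

Write $x=|z|^2$. Since $\mu$ is radial, $U_\mu=\log x$ for $x\geq m$, and $x\,\partial_xU_\mu=\mu(|\zeta|^2\leq x)$. By \eqref{HLform}, on $S$ we have
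\[U_\mu=\log x+\int_m^x\tilde S_\nu^{-1}(y)\,\frac{dy}y .\]
The right-hand side remains analytic for $m\leq x<x_1$, so it is $V_{\rm bulk}$ there. By \eqref{Kform},
\[\partial_xK(x,r(\nu))=\frac1{t(x)-x}=\frac{\tilde S_\nu^{-1}(x)}x .\]
As $x\downarrow m$ we have $t(x)\to\infty$ and $K(x,r(\nu))\to0$. Hence $V_{\rm bulk}-U_\mu=K(x,r(\nu))$.

Finally, let $x$ be close to $m$. If $\lambda\leq t(x)$, then $K(x,\lambda)=K(x,r(\nu))$ by \eqref{Kform}. If $\lambda>t(x)$, then $\lambda$ is large and $\mathcal I(\lambda)\geq1\geq K(x,r(\nu))$. So the minimum is attained at $\lambda=r(\nu)$.
\end{proof}

\subsection{A counterexample}\label{counter}

We give $\mathcal I$ a second well, far away and with a low bottom. The bulk hardly feels it, but a singular value placed in it produces outliers almost for free.

\begin{proof}[Proof of Theorem \ref{false}]
Let $\nu_0(dy)=\frac1{2\pi}\sqrt{(4-y)/y}\,dy$ be the Marchenko--Pastur law on $[0,4]$. It satisfies $G_{\nu_0}(t)=\frac12(1-\sqrt{1-4/t})$. For $4<s<s'$, set
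\[h(y)=\alpha\Big(1-\frac ys\Big)\Big(1-\frac y{s'}\Big),\qquad\nu=h\,\nu_0,\]
where $\alpha>0$ makes $\nu$ a probability measure. Define a cubic polynomial $w$, with positive leading coefficient, by $w(0)=0$ and
\[w'(t)=h(t)-2\int\frac{h(t)-h(y)}{t-y}\,d\nu_0(y).\]
Then $w'(t)-2G_\nu(t)=h(t)\sqrt{1-4/t}$ outside $[0,4]$. The boundary values of the right-hand side on $(0,4)$ are purely imaginary. So, for a suitable $\ell$, the function $\mathcal I$ vanishes on $[0,4]$ and
\[\mathcal I(\lambda)=\int_4^\lambda h(t)\sqrt{1-4/t}\,dt\qquad(\lambda\geq4).\]
It increases on $[4,s]$, decreases on $[s,s']$ and then increases again. Thus $\nu$ is the equilibrium measure of $w$ as soon as $\mathcal I(s')>0$. In that case $S$ is a disc, because $\int d\nu(y)/y=\infty$.

Fix $x\in(1,2)$ and put $\delta=\frac12(x-1-\log x)>0$. If $s'=us$ and $s\to\infty$, then $\mathcal I(s')/s\to u/2-u^2/6$. This limit is positive for $u=2$ and negative for $u=4$. So for every large $s$ we can choose $s'\in(2s,4s)$ with $\mathcal I(s')=\delta$.

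As $s\to\infty$, $h\to1$ uniformly on $[0,4]$. Hence $m\to1$ and $x_1\to2$. Also $K(x,4)$ converges to its value for $\nu_0$. Since $\tilde S_{\nu_0}(\theta)=1+\theta$, this value is $\int_1^x(y-1)\,dy/y=2\delta$. On the other hand $K(x,s')\leq\log\frac{s'}{s'-x}\to0$. For large $s$ we therefore have
\begin{equation}\label{strict}
\mathcal I(s')>0,\qquad m<x<x_1,\qquad\mathcal I(s')+K(x,s')<K(x,r(\nu)).
\end{equation}
By Theorem \ref{bi}, the last inequality gives $\Psi(z)<V_{\rm bulk}(z)-U_\mu(z)$ for $|z|^2=x$.

Replacing $w$ by $w(\cdot/v)$ dilates $\nu$ and the position $s'$ of the well by the factor $v$. The strict inequalities \eqref{strict} persist for $(s,s',v)$ in an open set. On this set the map from $(s,s',v)$ to the three non-constant coefficients of the potential is continuous. It is also injective, because the potential determines its equilibrium measure, which determines $v$, $s$ and $s'$. Its image is open by invariance of domain, and the constant coefficient plays no role.
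\end{proof}

\section{Conclusion and open questions}

For uniformly convex potentials, the eigenvalues of the model \eqref{model} behave at the exponential scale like a Coulomb gas in the analytic field $V=\lim V_{N,1}$. This proves Conjecture \ref{BPconj} for that class and extends it to any fixed number of outliers. Without convexity, a distant well can give a cheaper way to create an outlier, and the conjectured formula can fail.

Our counterexamples form an open set among cubic bi-invariant potentials. We expect them to survive perturbations that break bi-invariance, but we have not proved it. Theorem \ref{bi} suggests that for a general non-convex potential the conjecture should be restricted to a neighborhood of $S$, and this local version remains open. In the convex case, we also do not know whether $\Psi$ can vanish at a point outside $S$.

A second conjecture of \cite{BP} predicts that the largest distance from an eigenvalue to $S$ is an explicit multiple of $\sqrt{\log N/N}$. One could try to reach it from Lemma \ref{schur} with $k=1$ and $k=2$. Near the boundary of $S$, this would require replacing the error $e^{o(N)}$ of Theorem \ref{main} by $N^{o(1)}$.

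\end{document}
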